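\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[text={6.45in,8.95in}]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1. }\em}{\smallskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\CP}{\mathsf{C_{=}P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\SAT}{\#\mathrm{SAT}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Av}{\mathsf{E}}
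\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Cov}{Cov}

\title{MAJORITY-PERMANENT is PP-Complete,\\ and a Trichotomy for Threshold Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A threshold counting problem asks whether the number, or total weight, of the solutions to an instance reaches a given bound. Akmal and Williams showed that for $k$-CNFs the problem is in {\bf P} when the bound is a constant fraction of all assignments, although exact counting is {\bf \#P}-hard. They asked whether the same happens for perfect matchings, for weighted model counting, and for Bayesian inference.

We classify threshold counting for every finite set of constraints with nonnegative rational weights, over every finite domain. When the threshold is part of the input, the problem is in {\bf P} or is {\bf PP}-complete under many-one reductions. When the threshold is a constant in $(0,1)$, the problem is in {\bf P}, {\bf NP}-complete, or {\bf PP}-complete, and the case that occurs does not depend on the constant. We also prove that it is {\bf PP}-complete to decide whether an $n\times n$ zero-one matrix has permanent at least $n!/2$, and $\mathbf{C_{=}P}$-complete to decide whether its permanent equals a given integer.

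These results cover the permanent and the ferromagnetic Ising model, which can be approximated efficiently and whose known hardness proofs use interpolation or modular arithmetic. Our reductions instead hide a hard computation deep in the digits of a count whose earlier digits are all easy to compute. The main tool is a simulation theorem for arbitrary spin systems, which realizes any small interaction in the logarithmic span of the gadgets, to exponential precision, as a ratio of two gadgets of polynomial size.
\end{abstract}

\section{Introduction}

Every counting problem has a decision version: is the count at least a given number? For $\SAT$ this is the standard $\PP$-complete problem~\cite{Gil77,Sim75}, and the same holds for every $\#\cP$ function to which $\SAT$ reduces parsimoniously. Many of the best known counting problems admit no such reduction unless $\cP=\NP$. Valiant's proof that the zero-one permanent is $\#\cP$-hard uses modular arithmetic~\cite{Val79}. The dichotomy theorems for counting constraint satisfaction problems~\cite{BG05,Bul13,DR13,CCL16,CC17} use polynomial interpolation. These proofs show that \emph{many} calls to the decision version suffice to solve $\SAT$. They do not tell us how hard \emph{one} call is.

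Akmal and Williams~\cite{AW21} showed that one call can be far weaker than expected. For fixed $k$ and $\rho$, they decide in linear time whether a $k$-CNF on $n$ variables has at least $\rho 2^n$ satisfying assignments. As they document, several hardness claims in probabilistic inference had assumed the opposite. They asked which other hard counting problems have easy threshold versions, and singled out perfect matchings, weighted model counting, and inference with $2$-CNFs.

There is a concrete obstacle to proving hardness. The permanent and the ferromagnetic Ising partition function have fully polynomial randomized approximation schemes~\cite{JSV04,JS93}. So unless $\PP=\mathsf{BPP}$, a many-one reduction must sometimes output a threshold that agrees with the true count to more than logarithmically many bits. The reduction must therefore \emph{know} a long prefix of a $\#\cP$-hard quantity, while the next bit encodes an arbitrary $\PP$ computation. We show that this can be arranged for the permanent, and for every hard constraint language with nonnegative weights.

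\subsection{Our Results}

All completeness results in this paper are under deterministic polynomial-time many-one reductions.

A \emph{language} $\Gamma$ is a finite set of functions $D^k\to\mathbb{Q}_{\ge0}$, of any arities, on a finite domain $D$. An \emph{instance} $I$ is a list of constraints on variables $x_1,\dots,x_n$. Each constraint applies a function from $\Gamma$ to a tuple of variables, and repetitions are allowed. We write
\[
Z(I)=\sum_{x\in D^n}\ \prod_{f\in I}f(x),\qquad \val(I)=Z(I)/|D|^n .
\]
For a CNF, $\val(I)$ is the fraction of satisfying assignments. The problem $\THR(\Gamma)$ asks, given $I$ and a rational $\tau$ in binary, whether $Z(I)\ge\tau$. For a constant $\rho$, the problem $\THR_\rho(\Gamma)$ asks whether $\val(I)\ge\rho$.

It is known that $Z$ is computable in polynomial time if $\Gamma$ is \emph{balanced} (Definition~\ref{def:bal}), and is $\#\cP$-hard under Turing reductions otherwise~\cite{CCL16}. Our main theorem determines the complexity of a single comparison.

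\begin{theorem}\label{thm:main}
If $\Gamma$ is balanced, then $\THR(\Gamma)$ is in $\cP$. Otherwise $\THR(\Gamma)$ is $\PP$-complete.
\end{theorem}

In particular, it is $\PP$-complete to compare a given number with the partition function of the zero-field ferromagnetic Ising model, for any fixed rational edge weight greater than $1$. The same holds for every unbalanced graph homomorphism problem.

\paragraph{Constant Thresholds.} For constant $\rho$ there is a second source of tractability, which includes the Akmal--Williams theorem. We show that, apart from one degenerate case, there are no others.

\begin{theorem}\label{thm:tri}
Let $\Gamma$ be a language and let $\rho\in(0,1)$ be rational.
\begin{enumerate}
\item If $\Gamma$ is balanced, or all its weights are at most $1$, then $\THR_\rho(\Gamma)$ is in $\cP$.
\item If no instance has value in $(0,1)$, then $\THR_\rho(\Gamma)$ is the satisfiability problem for the supports of the functions in $\Gamma$. It is therefore in $\cP$ or $\NP$-complete.
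\item In every other case, $\THR_\rho(\Gamma)$ is $\PP$-complete.
\end{enumerate}
\end{theorem}

For example, give a violated clause weight $0$ and a satisfied clause weight $w$. For $3$-CNFs the problem is in $\cP$ when $w=1$, is $\PP$-complete when $w=1.01$, and is $\NP$-complete when $w=8$.

\paragraph{Perfect Matchings.} Let MAJORITY-PERMANENT be the following problem: given an $n\times n$ zero-one matrix, is its permanent at least $n!/2$? Equivalently, do at least half of all permutations avoid a given set of forbidden positions? Each constraint here involves a single value of the permutation, so one might expect an algorithm like the one for $k$-CNFs.

\begin{theorem}\label{thm:per}
MAJORITY-PERMANENT is $\PP$-complete. Deciding whether the permanent of a zero-one matrix equals a given integer is $\CP$-complete.
\end{theorem}

\paragraph{Inference and Weighted Model Counting.} The following problems were all left open in~\cite{AW21}. They are easy consequences of our results, and do not need their full strength.

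\begin{corollary}\label{cor:aw}
The following problems are $\PP$-complete.
\begin{enumerate}
\item[(a)] Given a $2$-CNF $F$ and an integer $t$, is $\SAT(F)\ge2^t$?
\item[(b)] MAJORITY-SAT for $3$-CNFs with one extra clause of arbitrary width.
\item[(c)] Given a $2$-CNF $G$ and a variable $x$, is $\Pr[x\wedge G]\ge\frac12\Pr[G]$?
\item[(d)] For fixed rational $\rho\in(0,1)$: given rational polynomials $p_j$ of degree at most $3$ that map $\{0,1\}^n$ into $[0,1]$, is $\EE_x\prod_jp_j(x)\ge\rho$?
\end{enumerate}
\end{corollary}

\subsection{Intuition}\label{sec:intuition}

\paragraph{All or Nothing.} We reduce from a signed sum over a connected graph with $N$ nodes. Each edge $e$ carries a bit $b_e$, each node $v$ has a table $\Theta_v$, and we want the sign of $\hol=\sum_b\prod_v\Theta_v(b)$. Place two independent uniform signs $s_{e,0},s_{e,1}$ on each edge, and set
\[
h_v=\sum_{(b_e)_{e\ni v}}\Theta_v(b)\prod_{e\ni v}s_{e,b_e}.
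\]
If a set $S$ of nodes is neither empty nor everything, then some edge has exactly one end in $S$. Averaging over the signs on that edge shows that $\EE\prod_{v\in S}h_v=0$. Since $\EE[s_{e,b}s_{e,b'}]$ is $1$ for $b=b'$ and $0$ otherwise, we get
\begin{equation}\label{eq:aon}
\EE\prod_v(1+\eps h_v)=1+\eps^N\hol .
\end{equation}
For small $\eps$ all the factors are positive. The leading digits of the result are known, and the first unknown digit is hard. This is the structure we need.

\paragraph{Dividing by a Gadget.} A fixed language usually cannot express $1+\eps h_v$. In a ferromagnet, for instance, every gadget correlates its terminals positively. However, if we put the \emph{same} gadget on \emph{every} tuple of variables, then the weight of an assignment depends only on how often each value occurs, so the partition function is easy. We call this instance the \emph{background}. Now replace the gadget on $N$ of the tuples by slightly different gadgets. Relative to the background, we have multiplied by \emph{ratios} of gadgets, and ratios have no preferred sign. For the permanent, the background is the all-ones matrix.

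\paragraph{Two Difficulties.} First, the ratios must be accurate to $p\gg N\log(1/\eps)$ bits. The natural construction uses about $p$ gadgets in parallel. Each of them biases the terminals, and together they shrink the hard term by a factor of $2^{-\Omega(pN)}$, which is below the error. We give a construction whose total bias grows only like $\log p$.

Second, the background correlates the variables, so the unwanted terms in~\eqref{eq:aon} no longer vanish. We group assignments into \emph{fibers} on which the background acts like a product measure. We then rescale each factor until it averages to $1$ on every fiber. We show that this rescaling never leaves the space of realizable ratios.

\subsection{Paper Organization}

Section~\ref{sec:prelim} gives definitions and discusses related work. Section~\ref{sec:per} proves Theorem~\ref{thm:per}; it is elementary, and the later sections do not depend on it. Section~\ref{sec:sim} proves the simulation theorem, with one lemma deferred to Appendix~\ref{app}. Section~\ref{sec:hard} proves Theorem~\ref{thm:main}. Section~\ref{sec:const} proves Theorem~\ref{thm:tri} and Corollary~\ref{cor:aw}. Section~\ref{sec:open} lists open problems.

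\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the maximum norm, and $(n)_j=n(n-1)\cdots(n-j+1)$. All the threshold problems above are in $\PP$, since after clearing denominators they compare a $\GapP$ function with an integer. Similarly, the equality problem in Theorem~\ref{thm:per} is in $\CP$.

\begin{definition}[Balanced Language]\label{def:bal}
Split the variables of an instance into tuples $x,y,z$, with $x$ and $y$ nonempty. Let $M(x,y)$ be the sum over $z$ of the product of all constraints. We call $\Gamma$ \emph{balanced} if, in every matrix $M$ obtained this way, any two rows are linearly dependent or have disjoint supports.
\end{definition}

We use two classification theorems as black boxes.

\begin{theorem}[Cai, Chen and Lu~\cite{CCL16}; see also~\cite{LW18}]\label{thm:ccl}
If $\Gamma$ is balanced, then $Z(I)$ is computable in polynomial time.\footnote{The statement in~\cite{CCL16} also assumes that the supports are strongly rectangular. This follows from balance, because existential quantification corresponds to taking the support of a sum of nonnegative terms.}
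\end{theorem}

\begin{theorem}[Bulatov~\cite{Bul17}, Zhuk~\cite{Zhu20}]\label{thm:bz}
For every finite set of relations on a finite domain, the satisfiability problem is in $\cP$ or is $\NP$-complete.
\end{theorem}

Our starting problem is a Holant sum in the sense of~\cite{Val08}.

\begin{definition}[Network]
A \emph{network} $\Omega$ is a connected simple graph with $N\ge3$ nodes, edge set $E$, and maximum degree at most $3$. Each node $v$ has a table $\Theta_v$, not identically zero, which maps assignments of bits to the edges at $v$ into $\{-1,0,1\}$. We define $\hol(\Omega)=\sum_{b\in\{0,1\}^E}\prod_v\Theta_v(b)$.
\end{definition}

\begin{proposition}\label{prop:net}
Deciding whether $\hol(\Omega)>0$ is $\PP$-hard, even under the promise that $\hol(\Omega)\ne0$. Deciding whether $\hol(\Omega)=0$ is $\CP$-hard.
\end{proposition}

\begin{proof}
Write a $\GapP$ function as $g(x)=\sum_yC_x(y)$. Here $C_x$ is a circuit of fan-in two whose two output bits encode a number in $\{-1,0,1\}$, and every input and gate feeds an output. Give each input an all-ones table. Give each gate and each binary fan-out a table that checks consistency, and let a last node decode the outputs. Subdivide edges with equality nodes to make the graph simple. Then $\hol(\Omega)=g(x)$. Languages in $\PP$ and $\CP$ have the forms $\{g>0\}$ and $\{g=0\}$ respectively~\cite{FFK94}. In the first case we may replace $g$ by $2g-1$.
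\end{proof}

By subdividing edges, we may always assume that $N$ is sufficiently large.

\noindent{\bf Real Numbers.} Sections~\ref{sec:sim} and~\ref{sec:hard} use real numbers obtained from fixed algebraic numbers and the input by arithmetic, $\exp$ and $\log$. We compute them to polynomially many bits. Whenever we show that a linear system has a bounded solution, we find a bounded approximate solution by linear programming. These numerical errors are amplified by at most $2^{\poly}$, so they can be made smaller than every error term we display, and we omit them. The graphs and thresholds that we output are exact.

\subsection{Comparison With Related Work}

Tantau~\cite{Tan22} explained the Akmal--Williams theorem by showing that the satisfaction probabilities of $k$-CNFs contain no infinite increasing sequence. Trevisan's additive approximation algorithm~\cite{Tre04} then decides the threshold. Our algorithm for weights at most $1$ is a direct adaptation of their arguments. The new part of Theorem~\ref{thm:tri} is the hardness of all the remaining cases.

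Curticapean~\cite{Cur16} wrote $\GapP$ functions, up to a known factor, as differences of the numbers of perfect matchings of two graphs. He deduced that testing whether \emph{two} graphs have equally many perfect matchings is $\CP$-complete. Bannach, Demaine, Gomez and Hecher~\cite{BDGH25} obtained a difference representation for $2$-CNFs, which is closely related to Corollary~\ref{cor:aw}(c). In such a representation both counts are unknown, so it does not supply a numerical threshold. Chan and Pak~\cite{CP24} showed that testing a permanent against a given integer is not in the polynomial hierarchy unless the hierarchy collapses. Theorem~\ref{thm:per} gives the exact complexity of that problem. For $3$-CNFs, $\PP$-completeness at exponentially small densities is due to Bailey, Dalmau and Kolaitis~\cite{BDK07}.

Several of our tools have precedents. Closing gadgets under limits is the idea behind functional clones~\cite{BDGJM13}. Gadgets of exponential precision were built for particular models in~\cite{GJ14,BGGS20}. Passing to a Gram matrix and isolating one of its blocks are standard steps in counting dichotomies~\cite{BG05,CCL16}. Our rescaling is a form of Sinkhorn's iteration~\cite{Sin64}.

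\section{MAJORITY-PERMANENT is PP-Complete}\label{sec:per}

For an edge-weighted graph $B$, let $M(B;t)=\sum_jm_j(B)t^j$, where $m_j(B)$ is the total weight of the matchings with $j$ edges. This polynomial is multiplicative over disjoint unions. Let $\Lambda_n$ be the linear functional with $\Lambda_n(t^j)=(-1)^j/(n)_j$ for $j\le n$. Suppose that $Y$ is a simple bipartite graph with at most $n$ vertices on each side, viewed as an $n\times n$ matrix, and let $J$ be the all-ones matrix. Inclusion--exclusion gives the rook polynomial identity~\cite{KR46}
\begin{equation}\label{eq:rook}
\per(J-Y)/n!=\Lambda_n\big(M(Y;t)\big).
\end{equation}
We first hide $\hol(\Omega)$ in a matching polynomial, and then tune the known part of~\eqref{eq:rook} to $1/2$.

\subsection{Hiding a Network in a Matching Polynomial}

We compute with commuting variables whose squares are zero, one for each vertex. Let $\varphi$ be the linear functional that sends every squarefree monomial to $1$. It is multiplicative on polynomials in disjoint sets of variables.

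\begin{lemma}\label{lem:signed}
Given $\Omega$, we can construct in polynomial time a simple bipartite graph $B$ with edge weights $\pm1$, and an integer $a\ge4N$, such that
\[
M(B;t)=(1+4t)^a+\hol(\Omega)\cdot48^Nt^{8N}(1+4t)^{a-4N}.
\]
\end{lemma}

\begin{proof}
We start with a hypergraph. It has a vertex $o_v$ for each node $v$, and two vertices $p_{e,0},p_{e,1}$ for each edge $e$. Expand
\[
h_v=\sum_b\Theta_v(b)\prod_{e\ni v}(1-p_{e,b_e})
\]
into monomials with coefficients $\pm1$, without collecting terms. For each term create a hyperedge, weighted by the sign of the term. It contains $o_v$, the variables of the term, and enough fresh vertices to have size $4$. Since $o_v^2=0$, the matching polynomial of this hypergraph is
\[
H(w)=\sum_{S}w^{|S|}\,\varphi\Big(\prod_{v\in S}h_v\Big),
\]
where $S$ ranges over sets of nodes. We have $\varphi(1-p)=0$ and $\varphi((1-p)^2)=-1$. The first identity kills every $S$ that contains exactly one end of some edge. Together they give
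\[
H(w)=1+(-1)^{|E|}\hol(\Omega)\,w^N .
\]

We now simulate a hyperedge $\{u_1,\dots,u_4\}$ of weight $s$. All the hypergraph vertices go on the left side of $B$. For each of the eight vectors $\lambda\in\{\pm1\}^4$ with product $s$, add a new star with its center on the left and four leaves on the right. Join the $i$th leaf to $u_i$ by an edge of weight $\lambda_i$. Put $z_i=t\lambda_iu_i$ and $y=t/(1+4t)$. The matchings of this gadget, marked by the vertices $u_i$ that they use, have generating function
\[
\sum_{S\subseteq[4]}\big(1+(4-|S|)t\big)\prod_{i\in S}z_i=(1+4t)\Big(1-y\sum_iz_i\Big)\prod_i(1+z_i).
\]
After dividing by $1+4t$, its logarithm is multilinear in the $z_i$. It has no constant term, and its coefficient of $z_1z_2z_3z_4$ is $-6y^4$. Summing over the eight vectors $\lambda$ cancels all the other monomials. So the eight gadgets together contribute
\[
(1+4t)^8\big(1-48s(ty)^4u_1u_2u_3u_4\big).
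\]
Let $a$ be eight times the number of hyperedges, so $a\ge8N$. Then
\[
M(B;t)=(1+4t)^a\,H\big(-48t^8/(1+4t)^4\big).
\]
This is the claimed formula, except for a factor $(-1)^{|E|+N}$ in the second term. If that factor is $-1$, negate one table of $\Omega$ before starting.
\end{proof}

Call a polynomial \emph{$s$-tame} if it has degree at most $s$ and equals $ct^q(1+\sum_{j\ge1}r_jt^j)$, where $c\neq0$ and $|r_j|\le s^j$. We call $ct^q$ its \emph{lowest term}. The matching polynomial of an unweighted graph with at most $s$ edges is $s$-tame. Since $j+1\le2^j$, a product of two $s$-tame polynomials is $2s$-tame. For the same reason, an $s$-tame polynomial becomes $4s$-tame if we replace each $t^i$ by $t^{ki}Q_i$, where $k\in\{1,3\}$ is fixed and each $Q_i$ is $s$-tame with lowest term $1$.

\begin{lemma}\label{lem:unsigned}
Given $\Omega$, we can construct in polynomial time an unweighted simple bipartite graph $X$ and integer polynomials $K,R$ such that $M(X;t)=K+\hol(\Omega)R$. Both polynomials are $\poly(N)$-tame. The lowest term of $K$ is $1$, and that of $R$ is $48^Nt^{24N}$.
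\end{lemma}

\begin{proof}
View the graph $B$ of Lemma~\ref{lem:signed} as an $n_0\times n_0$ matrix, where $a+4N\le n_0\le\poly(N)$. Then $J+B$ has entries in $\{0,1,2\}$, so it describes a multigraph. We obtain $M(J+B;t)$ from $M(B;t)$ by replacing each $t^i$ with $t^i$ times the matching polynomial of the complete bipartite graph $K_{n_0-i,n_0-i}$.

Replace each edge of the multigraph by a path of length three. Then attach pendant paths of length two until every original vertex has degree $\Delta=2n_0$. Call the resulting graph $X$, and let $k\ge2n_0$ be the total number of paths. With $y=t/(1+t)$, a pendant path at $u$ contributes $(1+t)(1+yu)$. A path from $u$ to $v$ contributes
\[
1+t+tu+tv+t^2uv=(1+t)(1+yu)(1+yv)\Big(1+\frac{t^3}{(1+t)^2}\,uv\Big).
\]
Since $(1+yu)^\Delta=1+\Delta yu$, we obtain
\[
M(X;t)=\sum_jm_j(J+B)\,t^{3j}(1+t)^{k-2n_0}\big(1+(\Delta+1)t\big)^{2n_0-2j}.
\]
Both steps are linear substitutions of the kind that preserves tameness. Apply them separately to the two polynomials in Lemma~\ref{lem:signed}.
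\end{proof}

\subsection{Tuning the Threshold to One-Half}

\begin{lemma}\label{lem:est}
Let $P$ be $n^{0.9}$-tame with lowest term $ct^q$, and let $0\le z\le0.8n$ be an integer. Then, uniformly as $n\to\infty$,
\[
\Lambda_n\big((1+t)^zP\big)=\frac{(-1)^qc}{(n)_q}\big(e^{-z/n}+o(1)\big).
\]
In particular, the last factor lies in $[1/3,2]$ for large $n$.
\end{lemma}

\begin{proof}
We have $\Lambda_n(t^i(1+t)^z)=(-1)^i\pi(n-i,z)/(n)_i$, where $\pi(m,z)=\sum_l(-1)^l\binom zl/(m)_l$. This is the probability that a random permutation of $[m]$ fixes no point of $[z]$, so it lies in $[0,1]$. The $l$th summand has absolute value at most $1/l!$, and termwise comparison gives $\pi(n-q,z)=e^{-z/n}+o(1)$. Relative to $|c|/(n)_q$, the higher terms of $P$ contribute at most $\sum_{j\ge1}n^{0.9j}/(n/2)^j=o(1)$.
\end{proof}

For $\ell\ge2$, let $T_\ell(a,b)$ be a path on $\ell-1$ vertices, with $a$ extra leaves at its first vertex and $b$ at its last. Define
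\[
U_{\ell,a}=T_\ell(a,a)\sqcup T_\ell(0,0),\qquad U'_{\ell,a}=T_\ell(a,0)\sqcup T_\ell(0,a).
\]
We claim that
\begin{equation}\label{eq:cassini}
M(U'_{\ell,a};t)-M(U_{\ell,a};t)=a^2(-t)^\ell .
\end{equation}
For $\ell=2$ the trees are stars, and this is immediate. Otherwise, let $p_k$ be the matching polynomial of the path on $k$ vertices. Then $M(T_\ell(a,b);t)=p_{\ell-1}+(a+b)tp_{\ell-2}+abt^2p_{\ell-3}$. The recurrence $p_k=p_{k-1}+tp_{k-2}$ gives Cassini's identity $p_{k-1}^2-p_kp_{k-2}=(-t)^{k-1}$, and~\eqref{eq:cassini} follows.

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Take $X,K,R$ from Lemma~\ref{lem:unsigned}, and let $q=24N$. Let $s=\poly(N)$ bound the size of $X$ and the tameness of $K$ and $R$, and set $n=s^{10}$.

Consider the pairs $(\ell,a)$ with $2\le\ell\le q+1$ and $a\le\sqrt n$ a power of two. Order them by increasing $\ell$, and then by decreasing $a$. The \emph{scale} of a pair is $\delta=a^2/(n)_\ell$. The first scale is at least $1/(4n)$, each scale is at least a quarter of the previous one, and the last scale is $1/(n)_{q+1}$.

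Let $Y'$ consist of $25$ copies of $U_{\ell,a}$ for every pair. It has $O(n^{0.7})$ edges. Let $Y$ be the disjoint union of $X$, $Y'$, and $z\le0.8n$ isolated edges. By~\eqref{eq:rook},
\[
\per(J-Y)/n!=\alpha+\beta\hol(\Omega),
\]
where
\[
\alpha=\Lambda_n\big((1+t)^zK\,M(Y';t)\big),\qquad \beta=\Lambda_n\big((1+t)^zR\,M(Y';t)\big).
\]
We can compute $\alpha$ exactly, because $Y'$ is a forest. Lemma~\ref{lem:est} gives $\beta\ge1/(3(n)_q)$. Hence $\per(J-Y)=n!\alpha$ if and only if $\hol(\Omega)=0$. This proves $\CP$-hardness.

Again by Lemma~\ref{lem:est}, we have $\alpha>1/2$ for $z=0$ and $\alpha<1/2$ for $z=\lfloor0.8n\rfloor$. Increasing $z$ by one lowers $\alpha$ by at most $2/n$. So we can choose $z$ with $0\le1/2-\alpha\le2/n$.

Now go through the pairs in order. For each pair, keep replacing copies of $U_{\ell,a}$ by $U'_{\ell,a}$ as long as $\alpha$ stays at most $1/2$. By~\eqref{eq:cassini} and Lemma~\ref{lem:est}, each replacement raises $\alpha$ by an amount in $[\delta/3,2\delta]$. Suppose that $1/2-\alpha\le8\delta$ when we reach a pair, as is true for the first one. Then we make at most $24$ replacements, so we do not run out of copies, and we stop with $1/2-\alpha<2\delta$. This restores the assumption for the next pair.

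At the end, $0\le1/2-\alpha<2/(n)_{q+1}<\beta$, since the lower bound on $\beta$ still applies. If $\hol(\Omega)$ is a nonzero integer, it follows that $\per(J-Y)\ge n!/2$ exactly when $\hol(\Omega)>0$.
\end{proof}

\section{Simulating Interactions With Gadgets}\label{sec:sim}

In this section $A$ is a fixed symmetric positive semidefinite matrix, indexed by a finite set $D$. It has positive rational entries and rank at least two. For a multigraph $Y$, with loops allowed, let $Z_A(Y)=\sum_\sigma\prod_{uv\in E(Y)}A(\sigma_u,\sigma_v)$. We call the values $\sigma_u\in D$ \emph{spins}. Hidden constants may depend on $A$ and on the arity $r$, and ``$\const$'' denotes a constant function.

Two elements of $D$ are \emph{twins} if their rows are proportional. Write $A(a,b)=\kappa(a)\kappa(b)\bar A(a,b)$, where $\kappa(a)=\sqrt{A(a,a)}$. By Cauchy--Schwarz, $\bar A(a,b)$ equals $1$ on twins and is less than $1$ otherwise. It depends only on the twin classes of $a$ and $b$. After replacing each edge by many parallel edges, we may assume that $\bar A$, as a matrix on the classes, is diagonally dominant and hence nonsingular. A \emph{class function} on $D^r$ is a function that depends only on the twin classes of its arguments.

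\subsection{The Space of Energies}

\begin{definition}[Gadgets]
A \emph{gadget} of arity $r\ge1$ is a connected multigraph with $r$ distinct terminals. Its \emph{energy} is the function on $D^r$ that gives the logarithm of the partition function with the terminal spins fixed. Let $\cG_r$ be the set of these energies. Let $L_r$ be the real span of $\cG_r$ and the constants, and let $V_r$ be the subspace of class functions in $L_r$.
\end{definition}

Gluing gadgets along their terminals adds their energies. The spaces $L_r$ and $V_r$ have finite dimension, so they are closed under limits. In particular they are closed under differentiation with respect to a parameter.

\begin{lemma}\label{lem:cont}
Let $\Psi(f)$ be a constant plus a linear combination of functions $f\mapsto\log\sum_{y\in S}c_ye^{f(y)}$, with $\emptyset\ne S\subseteq D^r$ and $c_y>0$. If $\Psi$ vanishes on $\cG_r$, then it vanishes on the span of $\cG_r$.
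\end{lemma}

\begin{proof}
For $g_1,\dots,g_k\in\cG_r$, the real-analytic function $\Psi(\sum_i\theta_ig_i)$ vanishes whenever all $\theta_i$ are positive integers. Fix all coordinates but one, and call that one $\theta$. Factor the dominant exponential out of each sum and expand the logarithm. For large $\theta$, this gives an absolutely convergent series
\[
a\theta+b+\sum_jc_j\gamma_j^\theta,\qquad 1>\gamma_1>\gamma_2>\cdots\to0 .
\]
If some coefficient is nonzero, then the first such term dominates, and the function is nonzero for all large $\theta$. So if the function vanishes at the positive integers, it vanishes for all large $\theta$, and then for all $\theta$ by analyticity. Apply this to each coordinate in turn.
\end{proof}

\begin{lemma}\label{lem:clos}
The spaces $L_r$ are closed under permuting variables, identifying variables, and adding dummy variables. If $f(x,y)\in L_{r+1}$, then the following functions of $x$ lie in $L_r$:
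\[
\log\sum_{y\in D}e^{f(x,y)},\qquad\max_{y\in D}f(x,y),\qquad\frac1{|D|}\sum_{y\in D}f(x,y).
\]
\end{lemma}

\begin{proof}
Permuting and identifying terminals turn gadgets into gadgets. To add a dummy terminal, put a clique on all the terminals and subtract the energy of that clique.

Let $\psi$ be a linear functional that vanishes on $L_r$. Then $\psi(\log\sum_ye^{f(\cdot,y)})$ vanishes for $f\in\cG_{r+1}$. By Lemma~\ref{lem:cont}, and because $\psi$ kills constants, it vanishes for all $f\in L_{r+1}$. This handles the first function. The other two are the limits of $\frac1s\log\big(\frac1{|D|}\sum_ye^{sf}\big)$ as $s\to\infty$ and as $s\to0$.
\end{proof}

Attaching a path of length $\ell\ge1$ to each terminal, and making the far ends the new terminals, changes an energy $g$ into
\[
P_\ell g(x)=\log\sum_{y\in D^r}e^{g(y)}\prod_{i=1}^rA^\ell(x_i,y_i).
\]
The map $P_\ell$ preserves $\cG_r$ and $L_r$, and it commutes with adding constants. Let $\xi$ be the positive unit eigenvector of $A$, and put $\zeta(x)=\sum_i\log\xi(x_i)$. By the Perron--Frobenius theorem there is $\mu\in(0,1)$ such that
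\begin{equation}\label{eq:perron}
P_\ell g=\const+\zeta+O(\mu^\ell)\qquad\text{uniformly in }g .
\end{equation}
In particular, $\zeta\in L_r$.

Let $T_g$ be the derivative of $P_\ell$ at $g$; we omit $\ell$ from the notation. It is an averaging operator:
\[
T_gv(x)=\sum_yp_{xy}v(y),\qquad p_{xy}\propto e^{g(y)}\prod_iA^\ell(x_i,y_i),\qquad\sum_yp_{xy}=1 .
\]

\begin{lemma}\label{lem:inv}
For $g\in L_r$, the operator $T_g$ is a bijection of $V_r$. For fixed $g$, its inverse has norm $2^{O(\ell)}$.
\end{lemma}

\begin{proof}
The factors $\kappa(x_i)$ cancel in $p_{xy}$, so $T_gv$ is a class function. For $v\in V_r$ it is a derivative of elements of $L_r$, so it lies in $V_r$. Since $\bar A$ is nonsingular, $A^{\otimes r}(e^gv)$ is nonzero for every nonzero class function $v$. The remaining $\ell-1$ applications of $A^{\otimes r}$ act on its range, where each shrinks Euclidean norms by at most a constant factor. The normalizing denominators are at most $2^{O(\ell)}$.
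\end{proof}

\subsection{The Simulation Theorem}

Our first approximation uses many gadgets in parallel. We prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:parallel}
Fix $r$. There are $g_0,g_*\in L_r$ with the following property. Given $m\ge1$ and $v\in V_r$ with $\|v\|\le1$, we can construct in time $\poly(m)$ a gadget with energy
\[
H_{m,v}=c+g_0+mg_*+v+e,
\]
where $c$ is a constant that we compute, $e\in V_r$, and $\|e\|=O(2^{-m})$.
\end{lemma}

The term $mg_*$ is the bias discussed in Section~\ref{sec:intuition}. We will hide it behind paths, so that each such gadget adds only one copy of $\zeta$. The paths damp different directions of $V_r$ at very different rates, so we measure errors in a norm that changes with $m$.

\begin{theorem}[Simulation]\label{thm:sim}
Fix $r$. There is a constant $C$ such that, given integers $\ell,p\ge2$, we can construct in time $\poly(\ell,p)$ a gadget whose energy $G$ has the following properties.
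\begin{enumerate}
\item[(a)] $G=\const+\Delta\zeta+O(\Delta\mu^\ell)$ for some $\Delta=O(\log p)$.
\item[(b)] Given any $f\in V_r$ with $\|f\|\le2^{-C\ell}$, we can construct in time $\poly(\ell,p)$ a gadget with energy $\const+G+f+O(2^{-p})$.
\end{enumerate}
The partition functions of these gadgets can be computed exactly in the same time.
\end{theorem}

The proof rests on a bound that is uniform in the base point $g$.

\begin{claim}\label{cl:double}
There are $f_1,\dots,f_k\in\cG_r$ such that the following holds for every $R$, with a constant $C_R$. For all $\ell$, all $g,v:D^r\to\R$, and every linear functional $\psi$, the function $F(f)=\psi(T_{g+f}v)$ on $L_r$ satisfies
\[
|F(f)|+\|\nabla F(f)\|\le C_R\max_i|F(f_i)|\qquad\text{whenever }\|f\|\le R .
\]
\end{claim}

\begin{proof}
Let $p_{xy}$ be the weights of $T_g$, and write $F$ over the common denominator $\prod_x\sum_yp_{xy}e^{f(y)}$. On any ball, this denominator is bounded above and below by positive constants and has bounded gradient. These bounds do not depend on the $p_{xy}$.

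The numerator lies in the span $\mathcal F$ of the functions $f\mapsto\exp(f(y_1)+\dots+f(y_s))$ on $L_r$, where $s=|D|^r$ and $y_j\in D^r$. This is a fixed space of finite dimension. The exponents agree on constant $f$, so exponents that differ on $L_r$ already differ on $\cG_r$. Distinct exponentials therefore restrict to distinct characters of the semigroup $\cG_r$, and distinct characters are linearly independent. Hence an element of $\mathcal F$ that vanishes on $\cG_r$ is zero.

It follows that for some $f_1,\dots,f_k\in\cG_r$, the largest absolute value at these points is a norm on $\mathcal F$. Since all norms on $\mathcal F$ are equivalent, this norm bounds the numerator and its gradient on the ball of radius $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Put $g_m=g_0+mg_*$. By Lemma~\ref{lem:inv}, the following is a norm on $V_r$:
\[
\|u\|_m=\min\Big\{\max_i\|v_i\|\ :\ v_1,\dots,v_k\in V_r,\ \ u=\sum_{i=1}^kT_{g_m+f_i}v_i\Big\}.
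\]
It satisfies $\|u\|\le k\|u\|_m$ and $\|u\|_0\le2^{O(\ell)}\|u\|$. Its dual norm is
\[
\psi\ \mapsto\ \sum_{i=1}^k\ \max\big\{|\psi(T_{g_m+f_i}v)|:v\in V_r,\ \|v\|\le1\big\}.
\]
So for $v\in V_r$ and for $f,f'\in L_r$ of bounded norm, Claim~\ref{cl:double} gives
\begin{equation}\label{eq:lip}
\|T_{g_m+f}v\|_m=O(\|v\|),\qquad\|(T_{g_m+f}-T_{g_m+f'})v\|_m=O(\|f-f'\|\,\|v\|),
\end{equation}
uniformly in $m$ and $\ell$. Since $g_m+f_i=g_{m+1}+(f_i-g_*)$, the first bound yields a constant $C_1$ such that
\begin{equation}\label{eq:slow}
\|u\|_{m+1}\le C_1\|u\|_m .
\end{equation}

We build both gadgets in stages, keeping track of a residual $u\in V_r$ that starts as $f$. A stage has an index $m$, and requires $\|u\|_m\le2^{-m/2}$. Write $u=\sum_iT_{g_m+f_i}v_i$ with $\|v_i\|\le2^{-m/2}$. Using Lemma~\ref{lem:parallel}, add the energy
\[
\sum_iP_\ell(H_{m,0}+f_i)\ \text{ to the first gadget},\qquad\sum_iP_\ell(H_{m,v_i}+f_i)\ \text{ to the second}.
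\]
Let $e_i'$ and $e_i$ be the errors in $H_{m,0}$ and $H_{m,v_i}$, and put $w_i=v_i+e_i-e_i'\in V_r$. Up to a known constant, the difference between the two added energies is
\[
\sum_i\int_0^1T_{g_m+f_i+e_i'+sw_i}\,w_i\,ds .
\]
By~\eqref{eq:lip}, this equals $u-u'$ for some $u'\in V_r$ with
\[
\|u'\|_m=O\Big(2^{-m}+\max_i\|v_i\|^2\Big)=O(2^{-m}).
\]
The new residual is $u'$, and the next index is $m'=\lceil(1+c)m\rceil$. By~\eqref{eq:slow}, if the constant $c>0$ is small enough and $m$ is at least a constant $m_0$, then $\|u'\|_{m'}\le2^{-m'/2}$.

We start at $m=m_0$. This is allowed when $C$ is large, because $\|f\|_{m_0}\le2^{O(\ell)}\|f\|$. After $O(\log p)$ stages the index exceeds $2p$, and the residual has norm at most $k2^{-p}$. This proves (b).

The first gadget does not depend on $f$. Its energy is a sum of $\Delta=O(\log p)$ functions in the image of $P_\ell$, so (a) follows from~\eqref{eq:perron}. Finally, all our gadgets, including those in Appendix~\ref{app}, are built from fixed ones by gluing and attaching paths. So they can be evaluated by matrix multiplication.
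\end{proof}

\section{Threshold Counting for Unbalanced Languages}\label{sec:hard}

We first treat a positive matrix $A$ as in Section~\ref{sec:sim}, and then reduce the general case to this one.

\subsection{Positive Matrices}

We need a supply of functions in $V_r$ that can play the role of products of signs.

\begin{lemma}\label{lem:prod}
There is a finite nonempty list $\mathcal U$ of nonconstant functions $D\to\R$ such that, for every $r$ and every nonempty $S\subseteq[r]$, the function $\sum_{u\in\mathcal U}\prod_{i\in S}u(x_i)$ lies in $V_r$.
\end{lemma}

\begin{proof}
Let $d=-\log\bar A$. Then $d\in V_2$, $d\ge0$, and $d$ vanishes exactly on twins. Let $d_0$ be its least positive value. Let $\mathcal U$ list the functions $u=d(\cdot,b)-d(\cdot,b')$, over all ordered pairs with $d(b,b')=d_0$. Each is nonconstant, since $u(b)=-d_0$ and $u(b')=d_0$.

By Lemma~\ref{lem:clos}, for all real $M,s_1,\dots,s_r$, the space $V_r$ contains
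\[
\log\sum_{b,b'\in D}\exp\Big(-Md(b,b')+\sum_is_i\big(d(x_i,b)-d(x_i,b')\big)\Big).
\]
Each pair of twins contributes exactly $1$ to the sum. Subtract the logarithm of the number of such pairs, multiply by $e^{Md_0}$, and let $M\to\infty$. This shows that $\sum_{u\in\mathcal U}\exp(\sum_is_iu(x_i))\in V_r$. Now differentiate at $s=0$, once in each $s_i$ with $i\in S$.
\end{proof}

For a multigraph $Y$ with a root vertex, let $z_Y(a)$ be its partition function with the root spin fixed to $a$.

\begin{theorem}\label{thm:pos}
Fix $a_0\in D$. Given a network $\Omega$ with $\hol(\Omega)\ne0$, we can construct in polynomial time a connected rooted multigraph $Y$, a rational $\tau>0$, and an integer $p=\poly(N)$, such that $z_Y(a_0)/\tau-1$ has the sign of $\hol(\Omega)$ and has absolute value at least $2^{-p}$.
\end{theorem}

\begin{proof}
Create a root vertex, and a \emph{block} of eight vertices for each edge of $\Omega$. This makes $n=8|E|+1\ge N$ vertices. Set
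\[
r=24,\qquad\ell=n^{r+2},\qquad\eps=2^{-n^{r+3}},\qquad p=n^{r+5}.
\]
Assign to each node $v$ the $r$-tuple that lists the blocks of its edges, padded with copies of the root. Distinct nodes receive distinct tuples. We regard a function of the blocks at $v$ as a function on $D^r$ that ignores the padding. Let $G$ be the energy from Theorem~\ref{thm:sim}. Since $n$ is large, we have $\Delta\le n$.

\paragraph{The Background.} Place the gadget $G$ on every $r$-tuple of the $n$ vertices, with repetitions allowed. An assignment $\sigma\in D^n$ then has weight
\[
W(\sigma)=\exp\sum_{i\in[n]^r}G(\sigma_{i_1},\dots,\sigma_{i_r}).
\]
Let $Z_0$ be the total weight of the assignments with root spin $a_0$, and let $\EE_W$ denote expectation under the resulting distribution. The weight depends only on how often each element of $D$ occurs. So we can compute $Z_0$ exactly in polynomial time.

\paragraph{Fibers.} Write $G_j(a,z)$ for $G$ with $a$ in position $j$ and $z\in D^{r-1}$ in the other positions. For $\omega,\omega'\in D^8$, put
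\[
c_j(\omega,\omega',z)=\sum_{i=1}^8\big(G_j(\omega_i,z)-G_j(\omega'_i,z)\big).
\]
Say that $\omega\sim\omega'$ if, for every $j$, this quantity does not depend on $z$. This is an equivalence relation, and we call its classes \emph{fibers}. We can compute them exactly, because $e^G$ is rational. Permuting the entries of $\omega$ does not change its fiber. Neither does replacing an entry by a twin, since that changes $G_j$ by an amount independent of $z$.

Define a probability distribution $\nu$ on $D$ by
\[
\log\nu(a)=\const+n^{r-1}\sum_{j=1}^r\ \frac{1}{|D|^{r-1}}\sum_zG_j(a,z).
\]
For an edge $e$, let $\Av_e$ be the operator that averages a function over the block of $e$. The average is taken within the current fiber of that block, with weights $\nu^{\otimes8}$. These operators are commuting projections of norm one.

\begin{claim}\label{cl:fiber}
The following statements hold.
\begin{enumerate}
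\item[(a)] $\EE_W[F]=\EE_W[\Av_eF]$ for every function $F$ and every edge $e$.
\item[(b)] Under $\EE_W$, the spins other than the root have density $1+O(n^{r+1}\mu^\ell)$ with respect to $\nu^{\otimes(n-1)}$. Also, $\min_a\nu(a)\ge2^{-O(n^r)}$.
\item[(c)] If $f\in V_r$ is a function of the blocks at $v$, and $e\ni v$, then $\log\Av_e\exp(f)\in V_r$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Suppose that $\sigma$ and $\sigma'$ differ only in one block, where they take values $\omega\sim\omega'$. Let $\mathbf n,\mathbf n'\in\R^D$ count the occurrences of each spin in $\sigma,\sigma'$. Extend $G$ to a multilinear form, so that $\log W(\sigma)=G(\mathbf n,\dots,\mathbf n)$. Telescoping gives
\[
\log\frac{W(\sigma)}{W(\sigma')}=\sum_jG(\mathbf n',\dots,\mathbf n',\mathbf n-\mathbf n',\mathbf n,\dots,\mathbf n)=n^{r-1}\sum_jc_j=\log\frac{\nu^{\otimes8}(\omega)}{\nu^{\otimes8}(\omega')}.
\]
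Here we used that $c_j$ does not depend on $z$, and that the entries of each count vector sum to $n$. So $\Av_e$ is the conditional expectation given the fiber of the block and all other spins.

(b) By Theorem~\ref{thm:sim}(a),
\begin{align*}
\log W(\sigma)&=\const+rn^{r-1}\Delta\sum_i\log\xi(\sigma_i)+O(n^r\Delta\mu^\ell),\\
\log\nu(a)&=\const+rn^{r-1}\Delta\log\xi(a)+O(n^{r-1}\Delta\mu^\ell).
\end{align*}
Both statements follow, since $\Delta\le n$.

(c) Let $\delta(\omega,\omega')=\sum_j(\max_zc_j-\min_zc_j)$. This function is nonnegative, and it vanishes exactly when $\omega\sim\omega'$. By Lemma~\ref{lem:clos}, $\delta\in L_{16}$ and $\log\nu\in L_1$. By the same lemma, $L_r$ contains
\[
\log\sum_{\omega'}\nu^{\otimes8}(\omega')\exp\big(f(\omega',\cdot)-M\delta(\omega,\omega')\big)-\log\sum_{\omega'}\nu^{\otimes8}(\omega')\exp\big(-M\delta(\omega,\omega')\big)
\]
for every $M$. The limit as $M\to\infty$ is $\log\Av_e\exp(f)$. It is a class function, because $f$ is a class function and fibers are closed under taking twins.
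\end{proof}

\paragraph{The Target Factors.} Split the block of each edge $e$ into two quadruples, indexed by a bit $b$. If quadruple $b$ has spins $(x_1,x_2,x_3,x_4)$, and $u\in\mathcal U$, put
\[
s^u_{e,b}=\big(u(x_1)-u(x_2)\big)\big(u(x_3)-u(x_4)\big).
\]
For each node $v$, define
\[
h_v=\sum_{u\in\mathcal U}\ \sum_{b}\Theta_v(b)\prod_{e\ni v}s^u_{e,b_e}.
\]
Then $\|h_v\|=O(1)$, and $h_v\in V_r$ by Lemma~\ref{lem:prod}. For $e\ni v$, each term of $h_v$ changes sign under some transposition inside the block of $e$. Hence $\Av_eh_v=0$.

If the spins are independent with law $\nu$, then $s^u_{e,b}s^{u'}_{e,b'}$ has mean $4\Cov_\nu(u,u')^2$ when $b=b'$, and mean $0$ otherwise. Therefore
\begin{equation}\label{eq:chi}
\EE_\nu\prod_vh_v=\chi\cdot\hol(\Omega),\qquad\text{where}\quad\chi=\sum_{(u_v)\in\mathcal U^N}\ \prod_{vv'\in E}4\Cov_\nu(u_v,u_{v'})^2 .
\end{equation}
Every term of $\chi$ is nonnegative. Keep one term in which all the $u_v$ are equal. Since that function is nonconstant, Claim~\ref{cl:fiber}(b) gives
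\begin{equation}\label{eq:chilb}
\chi\ge2^{-O(n^{r+1})}.
\end{equation}

\paragraph{Rescaling.} We know that $\eps h_v\in V_r$, but $\log(1+\eps h_v)$ need not lie in $V_r$. The next claim provides a substitute.

\begin{claim}\label{cl:sink}
For each node $v$, we can compute $f_v\in V_r$ such that $\exp(f_v)=1+H_v+O(2^{-p})$. Here $H_v$ depends only on the blocks at $v$, and it satisfies $H_v=\eps h_v+O(\eps^2)$ and $\Av_eH_v=0$ for all $e\ni v$.
\end{claim}

\begin{proof}
Start with $f=\eps h_v$. In one \emph{round}, perform the update $f\leftarrow f-\log\Av_e\exp(f)$ for each of the at most three edges $e\ni v$ in turn. By Claim~\ref{cl:fiber}(c), $f$ stays in $V_r$. In terms of $X=\exp(f)-1$, the update is
\[
X\leftarrow\frac{X-\Av_eX}{1+\Av_eX}.
\]
Let $Q=\prod_{e\ni v}(I-\Av_e)$, so that $Q^2=Q$ and $\Av_eQ=0$. Suppose that a round starts with $\|X\|=O(\eps)$ and $\|X-QX\|=\eta$. Then $\|\Av_eX\|\le\eta$, so the first update gives $(I-\Av_e)X+O(\eps\eta)$. This is still within $O(\eta)$ of $QX$, so the same estimate applies to the remaining updates. The round therefore ends at $QX+O(\eps\eta)$. Thus a round multiplies $\eta$ by $O(\eps)$, and moves $QX$ by $O(\eps\eta)$.

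Initially $Qh_v=h_v$, so $QX=\eps h_v+O(\eps^2)$ and $\eta=O(\eps^2)$. The later changes to $QX$ form a geometric series, so these bounds persist. After $p$ rounds, take $f_v=f$ and $H_v=QX$.
\end{proof}

\paragraph{The Reduction.} We have $\|f_v\|=O(\eps)\le2^{-C\ell}$. So Theorem~\ref{thm:sim}(b) gives a gadget whose partition function is
\[
c_v\cdot\exp(G)\cdot\big(1+H_v+O(2^{-p})\big).
\]
We can compute a suitable rational $c_v>0$ by evaluating this gadget, $G$ and $f_v$ at one point. Let $Y$ be the background, with the gadget on the tuple of each node $v$ replaced by this one. Then $Y$ is connected. Put $\tau=Z_0\prod_vc_v$, so that
\[
z_Y(a_0)/\tau=\EE_W\prod_v(1+H_v)+O(N2^{-p}).
\]

Expand the product over sets $S$ of nodes. If $S$ is neither empty nor everything, then some edge $e$ has exactly one end $v$ in $S$. Only the factor $H_v$ depends on the block of $e$, and $\Av_eH_v=0$. So the term for $S$ vanishes by Claim~\ref{cl:fiber}(a). For the term containing all nodes, Claims~\ref{cl:fiber}(b) and~\ref{cl:sink} and equation~\eqref{eq:chi} give
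\[
\EE_W\prod_vH_v=\eps^N\Big(\chi\hol(\Omega)\pm2^{O(N)}\big(\eps+n^{r+1}\mu^\ell\big)\Big).
\]
The error inside the parentheses is $2^{-\Omega(n^{r+2})}$, which is $o(\chi)$ by~\eqref{eq:chilb}. Also, $\eps^N\chi\ge2^{-O(n^{r+4})}$, which is much larger than $N2^{-p}$. Hence
\[
z_Y(a_0)/\tau-1=\eps^N\chi\big(\hol(\Omega)+o(1)\big).
\]
Since $\hol(\Omega)$ is a nonzero integer, the theorem follows.
\end{proof}

\subsection{Arbitrary Languages}\label{sec:general}

\begin{reminder}{Theorem~\ref{thm:main}}
If $\Gamma$ is balanced, then $\THR(\Gamma)$ is in $\cP$. Otherwise $\THR(\Gamma)$ is $\PP$-complete.
\end{reminder}

\begin{proof}
The balanced case is Theorem~\ref{thm:ccl}. Otherwise, some matrix $M$ in Definition~\ref{def:bal} has two linearly independent rows whose supports intersect. Let $A=MM^{\mathsf T}$. Any multigraph $Y$ can be turned into an instance $I$ with $Z(I)=Z_A(Y)$. To do so, replace each vertex by a tuple of variables, and each edge by two copies of the instance defining $M$ that share their $y$ variables.

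Our graphs have no isolated vertices, so we may delete the zero rows and columns of $A$. The rest of $A$ splits into connected diagonal blocks, and its diagonal is positive. The two rows above give a block of rank at least two. By subdividing edges we may replace $A$ with a matrix power. This preserves the rank of each block, and a large enough power makes every block entrywise positive.

For connected $Y$, the value $Z_A(Y)$ is the sum of the contributions of the blocks. A block of rank one contributes a product over the vertices of $Y$, which is computable in polynomial time. Let $D'$ index the blocks of rank at least two.

Choose a connected rooted multigraph $Y_0$ for which the set $S$ of maximizers of $z_{Y_0}$ on $D'$ is as small as possible. Then $z_Y$ is constant on $S$ for every connected rooted $Y$. Otherwise, gluing $Y$ to many copies of $Y_0$ at the root would give a smaller set of maximizers.

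Fix $a_0\in S$. Apply Theorem~\ref{thm:pos} to the block containing $a_0$, obtaining $Y$, $\tau$ and $p$. Glue $k$ copies of $Y_0$ to the root of $Y$, and call the result $Y'$. Let $Z_1$ be the contribution of the rank-one blocks to $Z_A(Y')$. Then
\[
Z_A(Y')=Z_1+z_{Y_0}(a_0)^k\Big(|S|\,z_Y(a_0)+\sum_{a\in D'\setminus S}\Big(\frac{z_{Y_0}(a)}{z_{Y_0}(a_0)}\Big)^kz_Y(a)\Big).
\]
Each ratio in the last sum is a constant less than one, and $z_Y(a)/\tau\le2^{\poly(N)}$. So for some $k=\poly(N)$, that sum is at most $2^{-p-1}\tau$. Put $\tau'=Z_1+z_{Y_0}(a_0)^k|S|\tau$. Then $Z_A(Y')-\tau'$ has the sign of $\hol(\Omega)$, and Proposition~\ref{prop:net} completes the proof.
\end{proof}

We record for later use that this reduction has $\tau'>0$ and $|Z_A(Y')/\tau'-1|\ge2^{-\poly(N)}$.

\section{Constant Thresholds}\label{sec:const}

\subsection{Weights at Most One}

The following lemma extends the arguments of Tantau~\cite{Tan22} and Trevisan~\cite{Tre04} to weighted constraints.

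\begin{lemma}\label{lem:easy}
If all weights in $\Gamma$ are at most $1$, then $\THR_\rho(\Gamma)$ is in $\cP$.
\end{lemma}

\begin{proof}
Close $\Gamma$ under fixing and identifying variables; it remains finite. We may assume that each constraint acts on distinct variables and is not identically $1$. Then each constraint has mean at most some constant $\theta\in(0,1)$. So an instance with $j$ variable-disjoint constraints has value at most $\theta^j$.

Let $S_k$ be the set of values of instances whose constraints have arity at most $k$. We claim that $S_k$ contains no infinite strictly increasing sequence. We may assume that all terms of such a sequence are at least some $\delta>0$. For $k=0$, only finitely many values are that large.

For $k>0$, a maximal disjoint family of $k$-ary constraints has size at most $\log\delta/\log\theta$. So for a fixed $s$, some $s$ variables meet every $k$-ary constraint; we add unused variables if necessary. Each term of the sequence is therefore an average of $|D|^s$ elements of $S_{k-1}$. By induction, we can pass to a subsequence along which each of these $|D|^s$ elements is nonincreasing. This is a contradiction.

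Hence, for some constant $\eta>0$, no instance has value in $(\rho-\eta,\rho)$. It suffices to approximate the value within $\eta/3$. Greedily find a maximal disjoint family of constraints of the largest arity. If its size $j$ satisfies $\theta^j<\eta/3$, return $0$. Otherwise, recurse on the constantly many assignments to its variables, and average the results. At arity zero, return the exact product. The recursion has constant depth, and averaging does not increase the error.
\end{proof}

\subsection{Moving the Threshold}

Values multiply under disjoint union. So we can move the threshold by adding an instance of known value.

\begin{lemma}\label{lem:pad}
Suppose that $\Gamma$ is unbalanced, and has instances with values $a>1$ and $b\in(0,1)$. Given a rational $y>0$ and an integer $p$ in unary, we can construct in polynomial time an instance with value in $[(1-2^{-p})y,\,y]$.
\end{lemma}

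\begin{proof}
Take $A$ from Section~\ref{sec:general}. It has two distinct positive eigenvalues, because a positive block of rank at least two has a simple top eigenvalue. The instance that represents the cycle of length $\ell$ has value $C_\ell=\sum_i\lambda_i^\ell$, where the $\lambda_i$ are the positive eigenvalues of $A$ times a fixed constant. We have
\[
C_{\ell-1}C_{\ell+1}-C_\ell^2=\sum_{i<j}(\lambda_i\lambda_j)^{\ell-1}(\lambda_i-\lambda_j)^2 .
\]
So $\delta_\ell=\log(C_{\ell-1}C_{\ell+1}/C_\ell^2)$ is positive, and is $\Theta(\gamma^\ell)$ for some $\gamma\in(0,1)$.

For each $\ell=4,\dots,O(p)$, take $B$ pairs of $\ell$-cycles, where $B$ is a large constant. Add polynomially many copies of the two given instances, to bring the total value into $[y/\max(a,1/b),\,y]$. Then go through the lengths $\ell$ in increasing order. As long as the value stays at most $y$, replace a pair of $\ell$-cycles by cycles of lengths $\ell-1$ and $\ell+1$. Each replacement increases the logarithm of the value by $\delta_\ell$.

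The logarithmic deficit is initially bounded, and so are the ratios $\delta_\ell/\delta_{\ell+1}$. Hence $B$ pairs suffice to bring the deficit below $\delta_\ell$ at each step. The final deficit is less than $2^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Part 1 follows from Theorem~\ref{thm:ccl} and Lemma~\ref{lem:easy}. In part 2, we have $\val(I)\ge\rho$ if and only if $\val(I)>0$, and Theorem~\ref{thm:bz} applies.

In part 3, the language is unbalanced, some instance has value in $(0,1)$, and some function takes a value greater than $1$. Applying that function many times to one tuple of distinct variables gives an instance of value greater than $1$. So Lemma~\ref{lem:pad} applies. By Section~\ref{sec:general}, it is $\PP$-hard to distinguish $\val(I)\ge(1+2^{-p})\tau$ from $\val(I)\le(1-2^{-p})\tau$, where $p$ is polynomial. Add a disjoint instance whose value lies in $[(1-2^{-p-1})\rho/\tau,\ \rho/\tau]$. The union has value at least $\rho$ in the first case, and less than $\rho$ in the second.
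\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aw}]
Apply Theorem~\ref{thm:tri} with $\rho=1/2$ to the language consisting of the implication $x\to y$ and the constant function $2$. It shows that deciding $\Pr[F]\ge2^{-k}$ is $\PP$-hard, where $F$ is a conjunction of implications on variables $x_1,\dots,x_n$ and $k\ge1$. Taking $t=\max(n-k,0)$ gives (a).

For (b), we use the reduction from~\cite{AW21}. The formula $(z\vee F)\wedge(\neg z\vee y_1\vee\dots\vee y_k)$ has satisfaction probability $\frac12(\Pr[F]+1-2^{-k})$.

For (c), let $G=F\wedge\bigwedge_{i\le n}(x\vee x_i)\wedge\bigwedge_{j\le t}(\neg x\vee y_j)$. The all-true assignment satisfies $F$. So $G$ has $\SAT(F)$ solutions with $x$ true, and $2^t$ solutions with $x$ false.

For (d), use the polynomials $h_v$ from~\eqref{eq:aon}, writing each sign as $1-2x$ for a Boolean variable $x$. They have degree at most $3$ and absolute value at most $8$. Choose a rational $\eps\in(0,1/8]$ with $\rho(1+8\eps)^N\le1$. Take the polynomials $(1+\eps h_v)/(1+8\eps)$, together with the constant $\rho(1+8\eps)^N$. All of them take values in $[0,1]$, and their product has mean $\rho(1+\eps^N\hol(\Omega))$.
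\end{proof}

\section{Concluding Thoughts \& Open Problems}\label{sec:open}

Our methods leave several natural questions unanswered.

\begin{itemize}
\item {\bf Equality.} Is deciding $Z(I)=\tau$ complete for $\CP$ for every unbalanced language? Our reduction for the permanent is exact, but the general reduction is approximate and preserves only a sign.
\item {\bf Negative Weights.} What happens at a constant threshold when the weights lie in $[-1,1]$? Values may then accumulate from below, so the proof of Lemma~\ref{lem:easy} fails.
\item {\bf Recognizing the Cases.} Is it decidable whether a given language has an instance with value in $(0,1)$? Theorem~\ref{thm:tri} does not provide such a test.
\item {\bf Sparse Instances.} Our background is dense. Does Theorem~\ref{thm:main} hold when each variable occurs in a bounded number of constraints? Is threshold counting $\PP$-complete for the linear extensions of a partial order?
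\end{itemize}

\appendix
\section{Approximation by Parallel Gadgets}\label{app}

\begin{reminder}{Lemma~\ref{lem:parallel}}
Fix $r$. There are $g_0,g_*\in L_r$ with the following property. Given $m\ge1$ and $v\in V_r$ with $\|v\|\le1$, we can construct in time $\poly(m)$ a gadget with energy $c+g_0+mg_*+v+e$, where $c$ is a constant that we compute, $e\in V_r$, and $\|e\|=O(2^{-m})$.
\end{reminder}

The idea is to use the energies $P_\ell g$, for increasing $\ell$, as the place values of a number system for $V_r$.

\begin{proof}
Let $\lambda$ be the top eigenvalue of $A$. For $g\in\cG_r$, define
\[
w_g(\ell)=P_\ell g-\zeta-r\ell\log\lambda-\log\langle\xi^{\otimes r},e^g\rangle .
\]
Both $\exp(P_\ell g)$ and $\exp(\zeta)$ equal $\prod_i\kappa(x_i)$ times a class function. Hence $w_g(\ell)\in V_r$.

The spectral decomposition of $A^{\otimes r}$ gives $w_g(\ell)=\log(1+\sum_ia_i\mu_i^\ell)$. Here the finitely many $\mu_i\in(0,1)$ are fixed, and the functions $a_i$ are bounded independently of $g$, because $e^g$ is positive. So there is $\ell_0$, independent of $g$, such that for $\ell\ge\ell_0$ we have an absolutely convergent expansion
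\[
w_g(\ell)=\sum_{j\ge1}\gamma_j^\ell Q_j,\qquad1>\gamma_1>\gamma_2>\cdots\to0 .
\]
Let $W_g$ be the span of the $Q_j$. A linear functional kills all the $w_g(\ell)$ with $\ell\ge\ell_0$ if and only if it kills every $Q_j$, as one sees by considering the first term that it does not kill. Thus $w_g(\ell_0)\in W_g\subseteq V_r$.

\paragraph{Spanning.} We claim that the constants and the spaces $W_g$ span $V_r$. Suppose that $\psi$ vanishes on all of them. Then $\psi(P_{\ell_0}g-\zeta)=0$ for all $g\in\cG_r$. By Lemma~\ref{lem:cont}, this holds for all $g\in L_r$. Differentiating at $g=0$ shows that $\psi$ vanishes on $T_0V_r$, which equals $V_r$ by Lemma~\ref{lem:inv}. This proves the claim.

So we can write $v$ as a constant plus a sum of vectors of bounded norm, taken from a fixed finite list of spaces $W_g$. We treat these summands separately and glue the resulting gadgets. From now on fix $g$, write $w=w_g$, and assume that $v\in W_g$ has bounded norm.

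\paragraph{A Carry Rule.} Choose $J$ such that $Q_1,\dots,Q_J$ span $W_g$. The tail of the series after $J$ terms lies in $W_g$ and has norm $O(\gamma_{J+1}^\ell)$. So we can rewrite it in terms of $Q_1,\dots,Q_J$, with coefficients $o(\gamma_J^\ell)$. For $0\le a\le J$, this gives
\[
w(\ell+a)=\sum_{j=1}^J\big(\gamma_j^a+o(1)\big)\,\gamma_j^\ell Q_j\qquad\text{as }\ell\to\infty .
\]
For any $J$ consecutive values of $a$, the Vandermonde matrix $(\gamma_j^a)$ is invertible. Hence there is a constant $\ell_1$ such that $w(\ell_1),\dots,w(\ell_1+J-1)$ span $W_g$, and such that for all $\ell\ge\ell_1$,
\begin{equation}\label{eq:carry}
w(\ell)=\sum_{a=1}^Jb_a(\ell)\,w(\ell+a),
\end{equation}
with coefficients bounded independently of $\ell$.

\paragraph{The Digits.} Write $v$ as a combination of $w(\ell_1),\dots,w(\ell_1+J-1)$ with bounded coefficients. Let $\ell_2=\ell_1+Cm$, where $C$ is a large integer constant. For $\ell=\ell_1,\dots,\ell_2-1$ in turn, round the current coefficient of $w(\ell)$ to an integer $n_\ell$ within distance one. Pass the remainder on to later terms using~\eqref{eq:carry}. Each coefficient receives at most $J$ bounded carries. So $|n_\ell|\le B$ for an integer constant $B\ge1$, and
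\[
v=\sum_{\ell_1\le\ell<\ell_2}n_\ell\,w(\ell)+O(\gamma_1^{Cm}).
\]

For each $\ell$ in this range, take $B+n_\ell$ copies of the gadget $P_\ell g$, and $B-n_\ell$ copies of $P_{\ell_2}g$. There are $2BCm$ copies in total, whatever $v$ is. Their total energy is
\[
\const+2BCm\,\zeta+B\sum_{\ell\ge\ell_1}w(\ell)+v+O(m\gamma_1^{Cm}).
\]
The constant is explicit from the definition of $w$. The error term lies in $V_r$, because it is a combination of $v$ and the $w(\ell)$, and it is $O(2^{-m})$ when $C$ is large. So this summand contributes $2BC\zeta$ to $g_*$ and $B\sum_{\ell\ge\ell_1}w(\ell)$ to $g_0$. Neither contribution depends on $m$ or $v$.
\end{proof}

\end{document}
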